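\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A third-order PDE for non-intersecting Brownian motions]{An explicit third-order PDE for non-intersecting Brownian motions from $q$ to $p$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ non-intersecting Brownian motions run from $q$ points at time $0$ to $p$ points at time $1$, and let $\mathbb P$ be the probability that at time $t$ they all lie in a finite union of intervals $E$. Adler, van Moerbeke and Vanderstichelen showed, by an elimination based on the multi-component KP hierarchy and Virasoro constraints, that $\log\mathbb P$ satisfies a nonlinear PDE, whose form they left undetermined. We give a short proof by linear algebra, which yields an explicit equation of order three for all $p$ and $q$. Moving a starting point, an ending point or a boundary point of $E$ is, to first order, a rank-one perturbation of one matrix. The PDE is then a classical identity for $4\times4$ matrices.
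\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Take $N$ Brownian particles on the line, conditioned never to meet for $0<t<1$. Suppose that $m_\kappa\geq1$ of them start at $a_\kappa$ and that $n_\lambda\geq 1$ of them finish at $b_\lambda$, where $a_1<\dots<a_q$ and $b_1<\dots<b_p$. Fix $0<t<1$ and put
\[
F=\log\mathbb P^{a_1,\dots,a_q}_{b_1,\dots,b_p}\big(\text{all }x_i(t)\in E\big),\qquad
E=\bigcup_{s=1}^r[c_{2s-1},c_{2s}],\quad c_1<\dots<c_{2r}.
\]
When $p=q=1$ the positions at time $t$ are rescaled GUE eigenvalues, and differential equations for $F$ were found by Tracy-Widom \cite{TW} and Adler-Shiota-van Moerbeke \cite{ASvM}. When $q=1$ the model is GUE with an external source, and PDE's were obtained by Adler-van Moerbeke \cite{AvM} and Adler-Del\'epine-van Moerbeke-Vanhaecke \cite{ADvMV}. For general $p$ and $q$, Daems-Kuijlaars \cite{DK} described the process by multiple orthogonal polynomials of mixed type, and Adler-van Moerbeke-Vanhaecke \cite{AvMV} connected it with the $(p+q)$-component KP hierarchy.

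The general existence theorem is due to Adler-van Moerbeke-Vanderstichelen \cite[Theorem 1.1]{source}. It states that on the locus
\[
\mathcal L=\{a_1+\dots+a_q=0,\ \ b_1+\dots+b_p=0\}
\]
the function $F$ satisfies a nonlinear PDE in $a,b,c$ of order at most $K^*+3$, where $K^*$ is the least positive integer with
\[
(x^2-3x+4)(K^*)^2+(-x^2+3x+4)K^*-2x(x^2-2x-1)>0,\qquad x=p+q.
\]
The coefficients involve the normalizing determinant $\tau^{\mathbb R}$ recalled below, which does not depend on $E$. Their proof adds KP times and auxiliary parameters to the problem and removes the former by Virasoro constraints. It then differentiates until the equations outnumber the unwanted derivatives. The PDE is the vanishing of a determinant, which is not computed. For $p=q=2$ this determinant has size $107$, and a special argument lowers the size to $37$.

The purpose of this paper is to prove the theorem directly, and to write the equation down. Let $\mathcal B=\sum_s\partial_{c_s}$ and, as in \cite{source} up to normalization,
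\begin{equation}\label{AB}
A_\kappa=\partial_{a_\kappa}-\frac1q\Big(\sum_{\kappa'=1}^q\partial_{a_{\kappa'}}+(1-t)\mathcal B\Big),\qquad
B_\lambda=\partial_{b_\lambda}-\frac1p\Big(\sum_{\lambda'=1}^p\partial_{b_{\lambda'}}+t\,\mathcal B\Big).
\end{equation}
These vector fields annihilate $\sum a_\kappa$ and $\sum b_\lambda$, so they act on functions on $\mathcal L$. Given ten quantities $f_{ij}$, $f_{ijk}$, indexed by the subsets of $\{1,2,3,4\}$ of size two and three, set
\begin{equation}\label{TUV}
T_i=f_{jkl},\qquad U_i=f_{ij}f_{ik}f_{il},\qquad V_i=f_{jk}f_{jl}f_{kl},\qquad W=\prod_{i<j}f_{ij}=U_iV_i .
\end{equation}
Here $\{j,k,l\}$ is the complement of $\{i\}$.

\begin{theorem}\label{main}
Let $p,q\geq1$ and $(D_1,D_2,D_3,D_4)=(\partial_{c_1},\partial_{c_2},A_1,B_1)$. Put
\[
f_{ijk}=D_iD_jD_kF,\qquad f_{ij}=D_iD_jF\ \ \text{for }\{i,j\}\neq\{3,4\},\qquad f_{34}=D_3D_4F+h,
\]
where $h=\partial_{a_1}\partial_{b_1}\log|\tau^{\mathbb R}|$ is the elementary function of $a,b$ given by \eqref{tauR}. Then on $\mathcal L$
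\begin{equation}\label{PDE}
\Big(T_1T_2T_3T_4+2\sum_{i=1}^4U_iT_i^2+16W\Big)^2=\prod_{i=1}^4\big(T_i^2+4V_i\big).
\end{equation}
This is a nontrivial nonlinear PDE of order three for $F$: the difference of its two sides is a polynomial of degree exactly four in $\partial_{c_2}^3F$.
\end{theorem}

Since $3<K^*+3$, Theorem \ref{main} contains the theorem of \cite{source} for all $p$ and $q$. The proof has three steps.
\begin{enumerate}
\item The probability is a ratio $\tau^E/\tau^{\mathbb R}$ of block moment determinants (section 2).
\item Each of the variables $a_\kappa,b_\lambda,c_s$ acts on $\tau^E$ as a rank-one perturbation. Hence, for any four of them, the ten mixed derivatives of $\log|\tau^E|$ of order two and three come from a single $4\times4$ matrix, and this forces \eqref{PDE} (section 3).
\item Translation invariance turns $\partial_{a_\kappa}$, $\partial_{b_\lambda}$ into $A_\kappa$, $B_\lambda$ (section 4).
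\end{enumerate}
Section 5 records variants of the equation, including one for $p=q=2$. The endpoints $c_s$ are finite, as in \cite{source}; the appendix covers unbounded intervals.

The algebra in step (2) is old. The relation among the cycle sums of a $4\times4$ matrix, of which \eqref{PDE} is a form, goes back to Nanson \cite{N}; see Lin-Sturmfels \cite[\S3]{LS}. Up to signs, formulas \eqref{cycles} below are those satisfied by the potential of the Darboux system \cite{D}, and Xue-Ferapontov-Pavlov \cite[\S5]{XFP} observe that this potential obeys a third-order PDE in any four variables. Rank-one variation in the boundary points is familiar from \cite{TW}, and in the variables $a,b$ formulas \eqref{cycles} reflect the KP structure of \cite{AvMV}. Our contribution is to obtain \eqref{cycles} for all three kinds of variables at once, in a few lines, and to see that this already gives the theorem. None of these results is used in the proof, whose only outside input is the Karlin-McGregor formula.

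\section{Non-intersecting Brownian motions and a block moment determinant}

Until we restrict to $\mathcal L$ in section 4, the points $a_\kappa$, $b_\lambda$ are not subject to linear constraints. Let $g_t(x,y)=(\pi t)^{-1/2}e^{-(x-y)^2/t}$ be the transition density. For distinct starting points $\xi_1<\dots<\xi_N$ and distinct ending points $\eta_1<\dots<\eta_N$, the Karlin-McGregor formula \cite{KM} gives
\begin{equation}\label{KM}
\mathbb P\big(\text{all }x_i(t)\in E\big)=\frac{\det\big[\int_Eg_t(\xi_i,x)\,g_{1-t}(x,\eta_j)\,dx\big]_{1\le i,j\le N}}{\det\big[g_1(\xi_i,\eta_j)\big]_{1\le i,j\le N}}.
\end{equation}
The probability with multiplicities is by definition the limit of \eqref{KM} as $m_\kappa$ of the $\xi_i$ tend to $a_\kappa$ and $n_\lambda$ of the $\eta_j$ tend to $b_\lambda$. Put
\[
\psi_{\kappa,\mu}(x)=\partial_{a_\kappa}^\mu g_t(a_\kappa,x),\qquad
\varphi_{\lambda,\nu}(x)=\partial_{b_\lambda}^\nu g_{1-t}(x,b_\lambda),\qquad
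\tau^E=\det\Big[\int_E\psi_{\kappa,\mu}\,\varphi_{\lambda,\nu}\,dx\Big].
\]
The rows of this $N\times N$ determinant are the pairs $(\kappa,\mu)$ with $0\le\mu<m_\kappa$, and its columns are the pairs $(\lambda,\nu)$ with $0\le\nu<n_\lambda$. By the semigroup property,
\begin{equation}\label{tauR}
\tau^{\mathbb R}=\pi^{-N/2}\det\Big[\partial_{a_\kappa}^\mu\partial_{b_\lambda}^\nu\,e^{-(a_\kappa-b_\lambda)^2}\Big].
\end{equation}

\begin{proposition}\label{ratio}
The determinants $\tau^E$ and $\tau^{\mathbb R}$ are nonzero, and $F=\log|\tau^E|-\log|\tau^{\mathbb R}|$.
\end{proposition}

\begin{proof}
A nontrivial combination of the $N$ functions $\psi_{\kappa,\mu}$ has the form $e^{-x^2/t}\sum_\kappa P_\kappa(x)e^{2a_\kappa x/t}$, with polynomials $P_\kappa$ of degree less than $m_\kappa$, not all zero. By Rolle's theorem and induction it has fewer than $N$ real zeros. So $\det[\psi_{\kappa,\mu}(x_i)]$ has a constant nonzero sign on the chamber $x_1<\dots<x_N$, and so does $\det[\varphi_{\lambda,\nu}(x_i)]$. Now $\tau^E$ is the integral of the product of these two determinants over the part of the chamber lying in $E^N$. Hence $\tau^E\neq0$, and likewise $\tau^{\mathbb R}\ne0$.

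In both determinants of \eqref{KM}, replace each group of coalescing rows or columns by its successive divided differences. The ratio is unchanged, and in the limit it becomes $\tau^E/\tau^{\mathbb R}$.
\end{proof}

\section{A rank-one deformation and Nanson's relation}

List the variables $a_\kappa,b_\lambda,c_s$ in any order as $z_1,\dots,z_d$. Note that $d=p+q+2r\geq4$. In the next proposition, subscripts on $f=\log|\tau^E|$ denote derivatives in the $z_i$.

\begin{proposition}\label{rankone}
At each point $z$ there is a $d\times d$ matrix $(\beta_{ij})$ such that, for distinct $i,j,k$,
\begin{equation}\label{cycles}
f_{ij}=-\beta_{ij}\beta_{ji},\qquad
f_{ijk}=\beta_{ij}\beta_{jk}\beta_{ki}+\beta_{ik}\beta_{kj}\beta_{ji}.
\end{equation}
\end{proposition}

\begin{proof}
Give each $z_i$ an increment $\epsilon_i$, also written $\epsilon_{z_i}$. The derivatives in \eqref{cycles} are coefficients of square-free monomials in the Taylor series of $f(z+\epsilon)$, so we may compute modulo $\epsilon_1^2,\dots,\epsilon_d^2$. The shift $z\mapsto z+\epsilon$ then acts by
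\[
\psi_{\kappa,\mu}\mapsto\psi_{\kappa,\mu}+\epsilon_{a_\kappa}\psi_{\kappa,\mu+1},\qquad
\varphi_{\lambda,\nu}\mapsto\varphi_{\lambda,\nu}+\epsilon_{b_\lambda}\varphi_{\lambda,\nu+1},\qquad
\int_Eu\mapsto\int_Eu+\sum_s(-1)^s\epsilon_{c_s}u(c_s).
\]
For $\mu=0,\dots,m_\kappa-2$ in turn, subtract $\epsilon_{a_\kappa}$ times row $(\kappa,\mu+1)$ from row $(\kappa,\mu)$. As $\epsilon_{a_\kappa}^2=0$, this removes $\epsilon_{a_\kappa}$ from every row except the last one of its block. Treat the columns in the same way. The result is
\[
\tau^E(z+\epsilon)=\det(L\,\Omega\,R),
\]
where $\Omega$ is the $(N+q)\times(N+p)$ matrix with entries
\[
\int_E\psi_{\kappa,\mu}\varphi_{\lambda,\nu}\,dx+\sum_s(-1)^s\epsilon_{c_s}\psi_{\kappa,\mu}(c_s)\varphi_{\lambda,\nu}(c_s),\qquad 0\le\mu\le m_\kappa,\quad0\le\nu\le n_\lambda .
\]
The matrix $L$ is block diagonal, its $\kappa$th block being the identity of size $m_\kappa$ followed by one more column $(0,\dots,0,\epsilon_{a_\kappa})^T$. The matrix $R^T$ is built in the same way from $n_\lambda$ and $\epsilon_{b_\lambda}$. Block row reduction gives
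\[
\det(L\,\Omega\,R)=\det G,\qquad
G=\begin{pmatrix}I&0&-R\\-\Omega&I&0\\0&L&0\end{pmatrix}.
\]
Each $\epsilon_{a_\kappa}$ and each $\epsilon_{b_\lambda}$ occurs in a single entry of $G$, and each $\epsilon_{c_s}$ multiplies a column vector times a row vector. Therefore
\[
G=G_0+\sum_i\epsilon_i\,u_iv_i^T
\]
for some vectors $u_i,v_i$, with $\det G_0=\tau^E(z)\neq0$. Put $X=\sum_i\epsilon_iG_0^{-1}u_iv_i^T$ and $\beta_{ij}=v_i^TG_0^{-1}u_j$. Then
\begin{align*}
f(z+\epsilon)-f(z)&=\log\det(I+X)=\tr X-\tfrac12\tr X^2+\tfrac13\tr X^3-\cdots\\
&=\sum_i\epsilon_i\beta_{ii}-\frac12\sum_{i,j}\epsilon_i\epsilon_j\beta_{ij}\beta_{ji}+\frac13\sum_{i,j,k}\epsilon_i\epsilon_j\epsilon_k\beta_{ij}\beta_{jk}\beta_{ki}-\cdots .
\end{align*}
The coefficients of $\epsilon_i\epsilon_j$ and $\epsilon_i\epsilon_j\epsilon_k$ give \eqref{cycles}.
\end{proof}

\begin{lemma}[Nanson's relation]\label{nanson}
For any $4\times4$ matrix $(\beta_{ij})$, the quantities \eqref{cycles} satisfy \eqref{PDE}.
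\end{lemma}

\begin{proof}
We may regard the $\beta_{ij}$ as indeterminates. Orient the four faces of a tetrahedron coherently:
\[
x_1=\beta_{23}\beta_{34}\beta_{42},\qquad x_2=\beta_{14}\beta_{43}\beta_{31},\qquad x_3=\beta_{12}\beta_{24}\beta_{41},\qquad x_4=\beta_{13}\beta_{32}\beta_{21}.
\]
Let $y_i$ be the same product as $x_i$ for the transposed matrix. In the notation \eqref{TUV},
\begin{equation}\label{xy}
x_i+y_i=T_i,\qquad x_iy_i=-V_i,\qquad (x_i-y_i)^2=T_i^2+4V_i .
\end{equation}
Every off-diagonal entry appears exactly once in $x_1x_2x_3x_4$, so
\[
x_1x_2x_3x_4=y_1y_2y_3y_4=W=-U_ix_iy_i .
\]
Cancelling $x_i$ or $y_i$ gives $x_jx_kx_l=-U_iy_i$ and $y_jy_ky_l=-U_ix_i$. Consequently
\begin{align*}
\prod_i(x_i-y_i)-\prod_i(x_i+y_i)&=-2\sum_i\big(y_i\,x_jx_kx_l+x_i\,y_jy_ky_l\big)\\
&=2\sum_iU_i(x_i^2+y_i^2)=2\sum_iU_i(T_i^2+2V_i).
\end{align*}
Thus $\prod_i(x_i-y_i)=T_1T_2T_3T_4+2\sum_iU_iT_i^2+16W$. Square this and use \eqref{xy}.
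\end{proof}

\section{Translation constraints and the PDE for $\log\mathbb P$}

\begin{lemma}\label{translation}
In any partial derivative of $F$ one may replace $\partial_{a_\kappa}$ by $A_\kappa$ and $\partial_{b_\lambda}$ by $B_\lambda$.
\end{lemma}

\begin{proof}
Add to all the paths the affine function of time equal to $u$ at time $0$ and to $v$ at time $1$. This sends Brownian bridges to Brownian bridges and preserves non-intersection. Hence \eqref{KM}, and with it its limit $e^F$, is invariant under
\[
a_\kappa\mapsto a_\kappa+u,\qquad b_\lambda\mapsto b_\lambda+v,\qquad c_s\mapsto c_s+(1-t)u+tv .
\]
So the two operators in parentheses in \eqref{AB} annihilate $F$. They have constant coefficients, so they also annihilate all derivatives of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $(z_1,z_2,z_3,z_4)=(c_1,c_2,a_1,b_1)$. By Proposition \ref{rankone} and Lemma \ref{nanson}, the mixed derivatives of $f=F+\log|\tau^{\mathbb R}|$ in these variables satisfy \eqref{PDE}. Since $\tau^{\mathbb R}$ does not depend on $c_1$ or $c_2$, it contributes only the term $h$ to $f_{34}$. By Lemma \ref{translation}, the ten derivatives are those in the statement. The $D_i$ are tangent to $\mathcal L$, so the equation involves only the restriction of $F$ to $\mathcal L$.

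It remains to see that the equation is not an identity. Use $a_1,\dots,a_{q-1}$, $b_1,\dots,b_{p-1}$, $c_1,\dots,c_{2r}$ as coordinates on $\mathcal L$. The coefficients of $\partial_{c_2}$ in $D_1,D_2,D_3,D_4$ are $0$, $1$, $-(1-t)/q$, $-t/p$. Hence $\partial_{c_2}^3F$ occurs in $T_1$, with coefficient $t(1-t)/(pq)\neq0$, and in none of the other nine derivatives. The left side of \eqref{PDE} minus the right side is a quartic in $T_1$ with leading coefficient
\[
4U_1^2=4\,(D_1D_2F)^2(D_1D_3F)^2(D_1D_4F)^2 .
\]
All the $D_i$ are nonzero, so this is a nonzero polynomial in the second derivatives of $F$.
\end{proof}

\section{Other variables, and the case of two starting and two ending points}

The same proof applies to any four of the variables.

\begin{corollary}\label{variants}
Let $z_1,\dots,z_4$ be four of the variables $a_\kappa,b_\lambda,c_s$, and let $D_1,\dots,D_4$ be the corresponding operators among $A_\kappa,B_\lambda,\partial_{c_s}$. Then \eqref{PDE} holds on $\mathcal L$ with
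\[
f_{ij}=D_iD_jF+\partial_{z_i}\partial_{z_j}\log|\tau^{\mathbb R}|,\qquad
f_{ijk}=D_iD_jD_kF+\partial_{z_i}\partial_{z_j}\partial_{z_k}\log|\tau^{\mathbb R}| .
\]
It is a nontrivial equation of order three if $D_1$ is not proportional to any of $D_2,D_3,D_4$. This is so whenever $D_1=A_1$ and $q\geq2$, or $D_1=B_1$ and $p\geq2$.
\end{corollary}

\begin{proof}
Only the last two sentences need an argument. Choose linear coordinates on $\mathcal L$, one of which, $y$, satisfies $D_1y=0$ and $D_jy\neq0$ for $j=2,3,4$. Then $\partial_y^3F$ occurs in $T_1$ alone, and we conclude as before. If $q\geq2$, then $A_1$ has a nonzero component along $a$, unlike $B_\lambda$ and $\partial_{c_s}$. It also differs from every other $A_\kappa$ while having the same nonzero component along $\mathcal B$. So it is proportional to none of these operators. The case of $B_1$ is symmetric.
\end{proof}

If $r\geq2$, the choice $c_1,c_2,c_3,c_4$ gives an equation with constant coefficients, in which $\tau^{\mathbb R}$ does not appear. If $p+q\geq4$, one can choose all four variables among the $a_\kappa$ and $b_\lambda$, and the boundary points then enter only through $\mathcal B$. In particular, for starting points $(a_1,a_2)=(-a,a)$ and ending points $(b_1,b_2)=(-b,b)$, Corollary \ref{variants} applies to $(z_1,z_2,z_3,z_4)=(a_1,a_2,b_1,b_2)$ with
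\[
D_1,\,D_2=\tfrac12\big(\mp\partial_a-(1-t)\mathcal B\big),\qquad
D_3,\,D_4=\tfrac12\big(\mp\partial_b-t\,\mathcal B\big).
\]
This third-order equation in $\partial_a,\partial_b,\mathcal B$ takes the place of the $37\times37$ determinant of \cite[\S6]{source}.

\appendix

\section{Unbounded intervals}

If $c_1=-\infty$ or $c_{2r}=+\infty$, omit that point from the list of variables and from $\mathcal B$. Propositions \ref{ratio} and \ref{rankone} and Lemma \ref{translation} hold with the same proofs. If two finite endpoints remain, Theorem \ref{main} applies with these in place of $c_1,c_2$. If exactly one remains and $p+q\geq3$, there are still four variables, and Corollary \ref{variants} applies. If none remains, then $E=\mathbb R$ and $F=0$.

This leaves $p=q=1$ with $E$ a half-line. There is then a single variable, and the equation is the Painlev\'e IV equation of Tracy-Widom \cite{TW}. For completeness we recall the standard computation. After a scaling and a reflection, $E=(-\infty,c]$ and $e^F$ is a constant times the $N\times N$ Hankel determinant of $w(x)=e^{-x^2/2}$ on $E$. Let $\pi_j$ be the monic orthogonal polynomials for $w$ on $E$, with squared norms $H_j$ and recurrence $x\pi_j=\pi_{j+1}+\alpha_j\pi_j+(H_j/H_{j-1})\pi_{j-1}$. With $'=d/dc$, put
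\[
\sigma=F',\qquad\gamma=\frac{H_N}{H_{N-1}},\qquad
\theta_j=\frac{H_j'}{H_j}=\frac{\pi_j(c)^2w(c)}{H_j},\qquad
\rho=\frac{\pi_N(c)\pi_{N-1}(c)w(c)}{H_{N-1}} .
\]
Then $\sigma=\sum_{j<N}\theta_j$, $\gamma'=\gamma(\theta_N-\theta_{N-1})$ and $\rho^2=\gamma\theta_N\theta_{N-1}$. Integrating $\partial_x(\pi_j^2w)$ over $E$ gives $\theta_j=-\alpha_j$, whence $\pi_N=x^N+\sigma x^{N-1}+\cdots$. Differentiating $\int_E\pi_N\pi_{N-1}w\,dx=0$ in $c$ now gives $\rho=-\sigma'$. Integrating $\partial_x(\pi_N\pi_{N-1}w)$ and $\partial_x(x\pi_N\pi_{N-1}w)$ over $E$ gives
\[
\rho=N-\gamma,\qquad c\rho=-\sigma+\gamma(\theta_N+\theta_{N-1}).
\]
Thus $\gamma=N+\sigma'$, $\ \sigma''=\gamma(\theta_N-\theta_{N-1})$ and $\sigma-c\sigma'=\gamma(\theta_N+\theta_{N-1})$. Therefore
\[
(\sigma-c\sigma')^2-(\sigma'')^2=4(\sigma')^2(N+\sigma'),
\]
which is again a nonlinear equation of order three for $F$.

\end{document}
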